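# Dynamic Stability of Patient Learning in Signaling Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning foundations for signaling refinements describe the steady states of a society of patient Bayesian agents. I ask whether a society that starts near such a steady state stays there, in the model of Fudenberg and He (2020). First, equilibrium paths that satisfy a closure condition persist along the learning dynamics under every regular prior. Apart from one payoff tie, these paths include those of all quasi-strict uniform rationality-compatible equilibria (uRCE), for which the earlier theorem gives a steady state under one specially chosen prior. Second, for almost all payoffs and a broad class of priors, I characterize the strict equilibria that are limits of asymptotically stable steady states. They are the experimentation-consistent equilibria at which certain explicit, prior-free matrices have only eigenvalues with negative real parts. Some universally divine equilibria that are limits of steady states fail this test, and in one game with a quasi-strict uRCE every steady state is unstable.

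JEL classification codes C72, C73, D83

## 1 Introduction

A refinement for signaling games must say what the receiver believes after a signal that nobody is supposed to send. Learning models answer that inexperienced senders try such signals, and receivers come to know who does the trying. The answer involves feedback. Receivers' responses determine how long each type keeps experimenting, and these experiments determine later responses.

Existing results study the fixed points of this feedback. The main theorem of Fudenberg and He (2020, Theorem 2) says that the path of a quasi-strict uRCE is a limit of steady states, under a prior built for that purpose. Fudenberg and He (2026) compute the frequencies of experiments and characterize the limiting steady-state outcomes in generic games. Neither result says that learning approaches these steady states, or that they survive a small disturbance.

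This paper studies the dynamics. Theorem 1 concerns *closed* paths, a class that contains the path of every quasi-strict uRCE apart from one payoff tie. Under every regular prior, play stays near a closed path forever after any disturbance that is small relative to the mass of experimenters. The sufficiency theorem thus holds with a weaker equilibrium condition, an arbitrary prior, and a dynamic conclusion.

One would like the society to return to the steady state itself. Theorem 2 determines when it does. Each off-path signal contributes a matrix $\Lambda_sD_s$, where $D_s$ measures how the receiver's incentives move with his own mixture and $\Lambda_s$ reflects sampling noise. If all eigenvalues have negative real parts, nearby states converge to the steady state geometrically. If one has a positive real part, the steady state is unstable. For almost all payoffs there is no other case, so for strict equilibria

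$$\text{attracting}\iff\text{experimentation-consistent, and all eigenvalues have negative real parts}.$$

Three examples illustrate the results. In the beer-quiche game, which has no uRCE, learning converges locally to pooling on beer. In the second example, a universally divine equilibrium is rationally patiently stable but is not attracting. The third has a quasi-strict uRCE and no stable steady state, so Theorem 1 cannot be strengthened to give a stable steady state.

### 1.1 Related Literature

The model descends from Fudenberg and Levine (1993, 2006) and Fudenberg and He (2018). Clark and Fudenberg (2021) study a variant with cheap talk. These papers analyze steady states, and I know of no earlier stability result for the dynamics of this model in signaling games.

The closest work is Fudenberg and He (2026). The Kullback–Leibler weights below and the notion of experimentation-consistent equilibrium are theirs, and build on Lai and Robbins (1985) and Burnetas and Katehakis (1996). Lemma A.3 and parts (a) and (b) of Theorem 2 are versions of their results for senders with payoff information. I prove them because I need uniform estimates. The new steps are the analysis of senders in a changing environment, the derivative of the number of experiments, and the spectral analysis.

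Closed paths adapt the curb sets of Basu and Weibull (1991). Products of a positive definite matrix and a payoff matrix also govern perturbed best-response dynamics (Hopkins 1999; Hofbauer and Sandholm 2002). Example 3 embeds a cycle of the kind found by Shapley (1964).

## 2 Two Conditions on Off-Path Play

### 2.1 Signaling Game Notation

The sets of types $\Theta$, signals $S$ and actions $A$ are finite. The type distribution $\lambda$ has full support, and payoffs are $u_1(\theta,s,a)$ and $u_2(\theta,s,a)$. Let $\mathrm{BR}(P,s)$ be the set of best responses after $s$ to beliefs in $P$, and let $A_s=\mathrm{BR}(\Delta(\Theta),s)$. A receiver strategy is *rational* if $\pi_2(\cdot|s)\in\Delta(A_s)$ for all $s$. Let $S_\theta$ be the set of signals that are optimal for $\theta$ against some receiver strategy, and let $\Theta_s=\{\theta:s\in S_\theta\}$.

A *strict path* assigns a signal $s_\theta$ to each type and an action $a_s$ to each on-path signal, such that:

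- $a_s$ is the unique best response to the Bayesian posterior after $s$;
- $v_\theta:=u_1(\theta,s_\theta,a_{s_\theta})>u_1(\theta,s,a_s)$ for every on-path $s\ne s_\theta$.

Write $\pi_1^*$ for its sender strategy. A response $\alpha\in\Delta(A_s)$ to an off-path signal *deters* if $u_1(\theta,s,\alpha)<v_\theta$ for all $\theta$. A *strict equilibrium* is a strict path together with deterring off-path responses, which may be mixed.

Let $\bar u_{\theta s}=\max_{a\in A_s}u_1(\theta,s,a)$ and $J(s)=\{\theta:s\ne s_\theta,\ \bar u_{\theta s}>v_\theta\}$. An off-path signal is *live* if $J(s)\neq\varnothing$, and *inert* if $\bar u_{\theta s}<v_\theta$ for all $\theta$. **I assume throughout that every off-path signal is live or inert.** This excludes the tie $\max_\theta(\bar u_{\theta s}-v_\theta)=0$. The path has *no ties* if, more strongly, $\bar u_{\theta s}\ne v_\theta$ whenever $s\ne s_\theta$. Closeness to an equilibrium will disregard responses to inert signals.

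### 2.2 Closed Paths and Regular Equilibria

Define the information number
$$K_{\theta s}(\alpha;c)=\min\{\mathrm{KL}(\alpha\|q):q\in\Delta(A_s),\ u_1(\theta,s,q)\ge c\},$$
with $\min\varnothing=\infty$. When $u_1(\theta,s,\alpha)<v_\theta$, put $w_{\theta s}(\alpha)=1/K_{\theta s}(\alpha;v_\theta)$. This weight is positive if $\theta\in J(s)$ and zero otherwise. For a deterring response to a live signal, let $p_s(\alpha)$ be the belief proportional to $\lambda(\theta)w_{\theta s}(\alpha)$.

**Definition 1.** A strict path is *closed* if each live signal has a nonempty set $B_s\subseteq A_s$ of deterring actions such that
$$\mathrm{BR}\big(\mathrm{co}\{p_s(\alpha):\alpha\in\Delta(B_s)\},s\big)\subseteq B_s.$$

To compare this with uRCE, write $\theta'\succsim_s\theta''$ if $s$ is strictly optimal for $\theta'$ against every rational strategy that makes it weakly optimal for $\theta''$. Let $\hat P(s)$ be the set of beliefs on $\Theta_s$ with $\lambda(\theta')p(\theta'')\le\lambda(\theta'')p(\theta')$ whenever $\theta'\succsim_s\theta''$. A quasi-strict uRCE has a strict path, and every action in $\mathrm{BR}(\hat P(s),s)$ deters at every off-path $s$.

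**Proposition 1.** *The path of a quasi-strict uRCE is closed.*

Proofs are in the Appendix.

Now fix a strict equilibrium and a live signal $s$. Let $\alpha_s$ be the response, $B_s$ its support, and $X_s=\{x\in\mathbb R^{B_s}:\sum_bx_b=0\}$. Let $h_\theta$ be the orthogonal projection of $(u_2(\theta,s,b))_{b\in B_s}$ on $X_s$, and put
$$G_s(\alpha)=\sum_\theta\lambda(\theta)w_{\theta s}(\alpha)h_\theta .$$
Let $D_s:X_s\to X_s$ be the derivative of $G_s$ at $\alpha_s$ along $\Delta(B_s)$. It exists by Appendix A.1.

**Definition 2.** A strict equilibrium is *experimentation-consistent* if $B_s\subseteq\mathrm{BR}(p_s(\alpha_s),s)$ at every live signal. It is *regular* if each inclusion is an equality and each $D_s$ is invertible.

At a regular equilibrium, let $\xi_s$ be a centered Gaussian vector in $X_s$ with covariance $\sum_\theta\lambda(\theta)w_{\theta s}(\alpha_s)h_\theta h_\theta^\top$. It is nondegenerate because the range of $D_s$ lies in the span of $\{h_\theta:\theta\in J(s)\}$. Let $\Phi_s(m)_b$ be the probability that $b$ maximizes $m_b+\xi_{s,b}$. The Jacobian $\Phi_s'$ is bounded and symmetric, with negative off-diagonal entries and zero row sums, so it is positive definite on $X_s$. Define $m_s\in X_s$ and $\Lambda_s$ by
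$$\int_0^\infty e^{-\tau}\Phi_s(\sqrt\tau\,m_s)\,d\tau=\alpha_s,\qquad \Lambda_s=\int_0^\infty e^{-\tau}\tau^{-1/2}\,\Phi_s'(\sqrt\tau\,m_s)\,d\tau. \tag{1}$$
The first equation has a unique solution, since it is the first-order condition of the strictly convex, coercive function $\int e^{-\tau}\tau^{-1/2}\,\mathbb E\max_b(\sqrt\tau m_b+\xi_{s,b})\,d\tau-\alpha_s\cdot m$.

A matrix is *Hurwitz* if all its eigenvalues have negative real parts. When $\alpha_s$ is pure, $X_s=\{0\}$ and $\Lambda_sD_s$ is vacuously Hurwitz.

**Proposition 2.** *For almost all payoffs, every strict path has no ties, every experimentation-consistent strict equilibrium is regular, and each $\Lambda_sD_s$ is either Hurwitz or has an eigenvalue with positive real part.*

### 2.3 Examples

**Example 1.** In the beer-quiche game of Cho and Kreps (1987), consider pooling on Beer. Only the weak type can gain from Quiche. The unique best response to her is Fight, which deters. So the path is closed and the equilibrium is regular, although it is not a uRCE. ◆

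In the next two examples the signals are In and Out. Out pays every type 0 and gives the receiver a strictly dominant action. After In, the receiver earns 1 if he plays $a_i$ against type $\theta_i$, and 0 otherwise. Types are equally likely, and the path is pooling on Out.

**Example 2.** There are two types. After In, $\theta_i$ earns $1$ from $a_i$ and $-3$ from the other action. Playing $a_1$ with probability $x$ deters when $1/4<x<3/4$. The receiver's gain from $a_1$ is proportional to
$$\frac1{\mathrm{KL}(x\|3/4)}-\frac1{\mathrm{KL}(x\|1/4)},$$
which has a positive derivative and vanishes at $x=1/2$. This equilibrium is regular, with $D_{\rm In}>0$. It is also universally divine (Banks and Sobel 1987), since the sets of responses that attract the two types are nonempty and disjoint. ◆

**Example 3.** The types are $\theta_0,\dots,\theta_3$. Type $\theta_0$ earns $-1$ from In regardless of the response. For $i\in\{1,2,3\}$, read cyclically, $\theta_i$ earns:

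| $a_0$ | $a_{i-1}$ | $a_i$ | $a_{i+1}$ |
|---|---|---|---|
| $1$ | $-1$ | $-3$ | $-15$ |

Since $\theta_0\notin\Theta_{\rm In}$, only $a_1,a_2,a_3$ can be best responses to $\hat P(\mathrm{In})$. Pooling on Out is therefore a quasi-strict uRCE. For $\alpha$ supported on these actions, formula (5) below gives
$$K_{\theta_i,\rm In}(\alpha;0)=(\alpha_{i-1}+2\alpha_i+4\alpha_{i+1})\log2 .$$
The receiver prefers the action with the smallest information number. On any support contained in $\{a_i,a_{i+1}\}$, he strictly prefers $a_{i+1}$ to $a_i$. So the only experimentation-consistent mixture of these actions has full support, and it is uniform. For $x\in X_{\rm In}\setminus\{0\}$, the number $x\cdot D_{\rm In}x$ is a positive multiple of $-2\sum x_i^2-5\sum x_ix_{i+1}=\frac12\sum x_i^2>0$. ◆

## 3 Learning Dynamics in Signaling Games

### 3.1 Learning by Individual Agents

The model is that of Fudenberg and He (2020). There is a unit mass of receivers and a mass $\lambda(\theta)$ of type $\theta$ senders. In each period agents are matched at random and observe the type, signal and action in their own match. They survive with probability $\gamma$, and newborns with empty histories replace the rest. Agents discount by $\delta$, so their effective discount factor is $\beta=\delta\gamma$. They believe that the opposing population's strategy is constant.

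A prior is *regular* if it has the following properties.

- Senders' beliefs are independent across signals, and receivers' beliefs are independent across types.
- The senders' prior about the response to $s$ has a continuous, positive density $g_1^{(s)}$ on the interior of $\Delta(A_s)$.
- The receivers' prior about type $\theta$ has a density on $\Delta(S_\theta)$ whose ratio to a Dirichlet density is uniformly continuous and bounded away from zero.

Call the prior *thick* if also $g_1^{(s)}(q)\ge c\prod_aq_a^{\,d}$ for some $c,d>0$. Dirichlet priors are thick.

Senders choose a signal with the highest Gittins (1979) index, breaking ties in any way. Receivers best respond to their posteriors, with ties broken by a rule that does not depend on the order of their observations.

### 3.2 States and Aggregate Play

A *state* $\psi$ is a distribution over histories for each population. It determines aggregate play $\sigma(\psi)$. Letting everyone play once against $\sigma(\psi)$, and replacing those who die, gives the next state $F(\psi)$. Distances are $\ell^1$ distances, maximized over populations for states and over types and signals for play.

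A *steady state* is a fixed point of $F$. It is *unstable* if some neighborhood of it is left by trajectories that start arbitrarily close to it. It is *asymptotically stable* if it is not unstable and all trajectories that start close enough converge to it. A profile is *rationally patiently stable* under a prior if it is a limit, along some $\delta\to1$, of limits of steady-state play along some $\gamma\to1$.

Write
$$\bar\gamma=1-\gamma,\qquad L=\log\frac1{1-\delta},\qquad r=\bar\gamma L .$$
The mass of experimenters will be of order $r$.

Given a sequence of opponents' strategies indexed by $t\in\mathbb Z$, let $\mathscr R_i^t$ be the date-$t$ play of a population that has always faced that sequence. For constant sequences these are the continuous *aggregate responses* $\mathscr R_1[\pi_2]$ and $\mathscr R_2[\pi_1]$. Steady states correspond to pairs of mutual aggregate responses.

Two distributions of histories that face the same opponents never move further apart. So if a trajectory starts within $\rho r$ of a steady state, and its play $\pi^t$ is extended backward by the steady-state play, then
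$$\|\pi_i^t-\mathscr R_i^t\|\le\rho r\quad\text{for all }t\text{ and }i=1,2. \tag{2}$$

### 3.3 The Order of Limits

Lemma A.1 defines a countable set $\mathcal D$ of discount factors, at which some Gittins index exactly equals an equilibrium payoff. A statement holds *for patient and long-lived agents* if it holds for all $\delta\notin\mathcal D$ close enough to 1 and, given $\delta$, for all $\gamma$ close enough to 1.

The symbol $o_\gamma(1)$ denotes a term that vanishes as $\gamma\to1$ with $\delta$ fixed. The symbol $o(1)$ denotes a term that vanishes in the iterated limit. Both are uniform over dates, policies and the environments under discussion. Positive constants $C$ and $\kappa$ do not depend on $(\delta,\gamma)$, while $C_\delta$ may depend on $\delta$.

## 4 Dynamic Stability and Equilibrium Refinements

### 4.1 Closed Paths Persist

**Theorem 1.** *Fix a closed strict path and any regular prior. There is $\rho>0$ such that, for every $\epsilon>0$ and for patient and long-lived agents, some steady state $\bar\psi$ has the following property. From every initial state within $\rho r$ of $\bar\psi$, play at every date is within $\epsilon$ of a strict equilibrium that has the given path and responds within $B_s$ at each live signal.*

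*In particular, under every regular prior the path is that of a rationally patiently stable profile.*

By Proposition 1, the theorem applies to quasi-strict uRCE. It rests on two lemmas about aggregate responses.

Fix a compact set $Q_s$ of deterring responses for each live signal. A rational receiver strategy is *admissible* if $\pi_2(a_s|s)\ge1-\sqrt{\bar\gamma}$ at on-path signals and $\pi_2(\cdot|s)\in Q_s$ at live signals.

**Lemma 1.** *Against any sequence of admissible strategies, $\|\mathscr R_1^t-\pi_1^*\|=o_\gamma(1)$. If also $\sup_t\|\pi_2^{t+1}-\pi_2^t\|=o_\gamma(1)$, then for $s\neq s_\theta$,*
$$\mathscr R_1^t(s|\theta)=r\big[w_{\theta s}(\pi_2^t(\cdot|s))+o(1)\big]+\ell^t_{\theta s},$$
*where $\ell^t_{\theta s}\ge0$ and $\sum_{t\in I}\ell^t_{\theta s}\le1+\bar\gamma|I|$ for every interval $I$. For a constant sequence, $\ell^t_{\theta s}$ can be absorbed in the $o(1)$ term.*

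The point is that senders finish experimenting while young. All types therefore experiment against nearly the same response, even though that response drifts over a lifetime.

For a receiver who has seen type $\theta$ send $s$ a total of $n_{\theta s}$ times, let $Z_b=\sum_\theta n_{\theta s}u_2(\theta,s,b)$.

**Lemma 2.** *The following hold even if one of the receiver's observations is fixed arbitrarily.*

*(a) There is $\epsilon_1>0$ such that, if senders have always played within $\epsilon_1$ of $\pi_1^*$, a receiver of age $k$ departs from $a_s$ at an on-path signal with probability at most $Ce^{-\kappa k}$.*

*(b) Let $s$ be live. Suppose a receiver of age $\tau/\bar\gamma$ has seen $s$ at most $C(L\tau+1)$ times in expectation. With probability $1-o_\gamma(1)$, his action maximizes $Z_b$ up to an additive constant. If $\mathbb E[Z_{b'}-Z_b]\ge\kappa L\tau-C$ for some $b'$, he plays $b$ with probability at most $C'e^{-\kappa'L\tau}+o_\gamma(1)$. These bounds are uniform for $\tau$ in compact subsets of $(0,\infty)$.*

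### 4.2 An Eigenvalue Criterion for Convergence

**Theorem 2.** *Let $\pi^*$ be a strict equilibrium with no ties, and let the prior be regular and thick. There is $\epsilon_0>0$ such that the following hold for patient and long-lived agents, where $\mathcal S$ is the set of steady states with play within $\epsilon_0$ of $\pi^*$.*

*(a) If $\pi^*$ is not experimentation-consistent, $\mathcal S$ is empty.*

*(b) If $\pi^*$ is regular, $\mathcal S$ is nonempty and play in $\mathcal S$ is within $o(1)$ of $\pi^*$.*

*(c) If $\pi^*$ is regular and every $\Lambda_sD_s$ is Hurwitz, every element of $\mathcal S$ is asymptotically stable, and nearby trajectories converge to it geometrically.*

*(d) If $\pi^*$ is regular and some $\Lambda_sD_s$ has an eigenvalue with positive real part, every element of $\mathcal S$ is unstable.*

*Thickness is not needed if the responses to all live signals are pure.*

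Call $\pi^*$ *attracting* if, for every $\epsilon>0$ and for patient and long-lived agents, some asymptotically stable steady state has play within $\epsilon$ of $\pi^*$. Proposition 2 and Theorem 2 give the characterization.

**Corollary 1.** *For almost all payoffs and every thick regular prior, a strict equilibrium is attracting if and only if it is experimentation-consistent and every $\Lambda_sD_s$ is Hurwitz.*

Often $\Lambda_s$ need not be computed. If $\Lambda_sD_sx=\mu x$, then $x^*D_sx=\mu\,x^*\Lambda_s^{-1}x$. Hence all eigenvalues have negative real parts if $D_s+D_s^\top$ is negative definite, and positive real parts if it is positive definite. This decides every regular equilibrium whose responses mix at most two actions.

The proof of Theorem 2 linearizes the dynamics at a steady state. Let $S_j$ be the derivative of $\mathscr R_1^t$ with respect to $\pi_2^{t-j}$, and let $R_j$ be the derivative of $\mathscr R_2^t$ with respect to $\pi_1^{t-j}$. For $|z|>\gamma$, put
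$$\hat S(z)=\sum_{j\ge1}z^{-j}S_j,\qquad \hat R(z)=\sum_{j\ge1}z^{-j}R_j,\qquad \mathcal L(z)=\hat S(z)\hat R(z).$$

**Lemma 3.** *If $\det(I-\mathcal L(z))$ has no zero with $|z|\ge1$, the steady state is asymptotically stable, with geometric convergence. If it has a zero with $|z|>1$, the steady state is unstable.*

It remains to approximate $\mathcal L$. Describe a variation $\Delta$ of the senders' strategy by coordinates $y_{\theta s}$, for $s\in S_\theta\setminus\{s_\theta\}$. Put $\Delta(s|\theta)=ry_{\theta s}$ if $\theta\in J(s)$. Otherwise put $\Delta(s|\theta)=r\bar\gamma\,y_{\theta s}$, and call the coordinate *dead*.

Let $X=\bigoplus_{s\text{ live}}X_s$. For live $s$ and $\theta\in J(s)$, define
$$(Hy)_s=\sum_{\theta'\in J(s)}\lambda(\theta')y_{\theta' s}h_{\theta'},\qquad (Wx)_{\theta s}=\nabla w_{\theta s}(\alpha_s)\cdot x_s .$$
The other coordinates of $Wx$ are zero. Then $HW=D:=\bigoplus D_s$. Let $\Lambda=\bigoplus\Lambda_s$ and
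$$\Gamma(\zeta)=\bigoplus_{s\text{ live}}\int_0^\infty e^{-\tau}\tau^{-1/2}\,\Phi_s'(\sqrt\tau\,m_s)\,\frac{1-e^{-\zeta\tau}}{\zeta}\,d\tau .$$

**Lemma 4.** *In the setting of Theorem 2(b), take a steady state in $\mathcal S$. Write $z=e^{\bar\gamma\zeta}$ with $\mathrm{Re}\,\zeta\ge0$ and $|\mathrm{Im}\,\zeta|\le\pi/\bar\gamma$. There is $\bar\zeta_\delta\ge L$ such that $\|\mathcal L(z)\|<1$ when $|\zeta|>\bar\zeta_\delta$. Uniformly for $|\zeta|\le\bar\zeta_\delta$, each complex $y$ has a vector $x$ in the complexification of $X$ with*
$$\mathcal L(z)y=Wx+o(\|x\|+\|y\|), \tag{3}$$
$$x=\sqrt L\,\Gamma(\zeta)Hy+o\Big(1+\frac{\sqrt L}{1+|\zeta|}\Big)\|y\|. \tag{4}$$

Receivers who mix are nearly indifferent and hold about $L$ relevant observations. This makes their aggregate response sensitive on the scale $\sqrt L$. Stability is therefore decided at frequencies $|\zeta|$ of order $\sqrt L$, where $\Gamma(\zeta)\approx\Lambda/\zeta$.

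## 5 The Examples Revisited

In Example 1 the response to Quiche is pure. Under every regular prior, pooling on Beer is attracting.

In Example 2, under every thick regular prior, Theorem 2(b) shows that the equilibrium is rationally patiently stable. By Theorem 2(d), all steady states near it are unstable. When receivers lean toward $a_1$, type $\theta_1$ experiments longer, which makes them lean further.

In Example 3, receivers never attribute In to $\theta_0$, so they never play $a_0$. Every steady state thus has an admissible receiver strategy, with $Q_{\rm In}=\Delta\{a_1,a_2,a_3\}$. By Lemmas 1 and 2, every limit of steady-state responses is experimentation-consistent, and hence uniform. Since $D_{\rm In}+D_{\rm In}^\top$ is positive definite, *every* steady state is unstable for patient and long-lived agents, under every thick regular prior. By Theorem 1, the outcome Out persists nonetheless.

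## 6 Conclusion

Closed paths persist along the learning dynamics under every regular prior. Whether off-path play also settles down is decided, for almost all payoffs, by the matrices $\Lambda_sD_s$. This is a restriction that steady-state analysis does not reveal.

The results are local, and I do not bound the size of the basins in Theorem 2. They concern strict paths and omit a countable set of discount factors. Theorem 1 also omits the tie described in Section 2.1, which the steady-state theorem of Fudenberg and He (2020) allows. Global convergence and the stability of outcomes with on-path mixing remain open.

## A Appendix

When $\theta$ and $s$ are fixed, I drop these subscripts and write $u_a=u_1(\theta,s,a)$.

### A.1 Properties of Information Numbers

The function $K(\alpha;c)$ is jointly convex, lower semicontinuous, and nondecreasing in $c$. If $c<\bar u$, some full-support $q$ has $u\cdot q>c$. This $q$ bounds $K$ uniformly in $\alpha$, and mixing a little of it into a minimizer shows that $K$ is continuous. By convexity, $K$ is Lipschitz in $c$, uniformly in $\alpha$, when $c$ stays below and away from $\bar u$.

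If $u\cdot\alpha<c$, then $K>0$, and $K=\infty$ when $c\ge\bar u$. So $1/K$ is continuous on $\{u\cdot\alpha<c\}$.

Suppose $v<\bar u$, and let $n$ be a nonnegative vector with total $|n|$. The dual formula of Honda and Takemura (2010) states that
$$I(n):=|n|\,K(n/|n|;v)=\max_{0\le t\le1/(\bar u-v)}\ \sum_an_a\log\big(1-t(u_a-v)\big). \tag{5}$$
It has two consequences.

**(K1)** If $\alpha$ has support $B$ and $u\cdot\alpha<v$, the maximizer $t$ is unique by strict concavity. By Danskin's theorem, $K(\cdot;v)$ is continuously differentiable near $\alpha$ along $\Delta(B)$. Its gradient is $\varphi_b=\log(1-t(u_b-v))$, and $K(\alpha;v)=\varphi\cdot\alpha$.

**(K2)** If $|n|\le CL$, multiplying $t$ by $1-1/L$ lowers the sum in (5) by at most $O(1)$ and makes each logarithm $O(\log L)$. So in this range, adding or removing $j$ observations changes $I$ by $O((1+j)\log L)$.

### A.2 Proof of Proposition 1

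Let $\Theta_s^\circ\subseteq\Theta_s$ be the set of types for whom $s$ is optimal against some rational strategy. It is closed upward under $\succsim_s$. So when it is nonempty, $\lambda$ conditioned on it belongs to $\hat P(s)$.

Define a rational strategy $\pi_2^\circ$ that plays $a_s$ on the path and an action in $\mathrm{BR}(\hat P(s),s)$ at each off-path signal with $\Theta_s^\circ\ne\varnothing$. The remaining signals are never optimal against a rational strategy. Hence $s_\theta$ is the unique best response of $\theta$ to $\pi_2^\circ$.

Let $s$ be live. Changing $\pi_2^\circ$ at $s$ shows that $J(s)\subseteq\Theta_s^\circ$. Thus $B_s=\mathrm{BR}(\hat P(s),s)$ is nonempty, and its actions deter.

Suppose $\theta'\succsim_s\theta''$ and $u_1(\theta'',s,q)\ge v_{\theta''}$ for some $q\in\Delta(A_s)$. Replacing $\pi_2^\circ(\cdot|s)$ by $q$ makes $s$ optimal for $\theta''$, so $u_1(\theta',s,q)>v_{\theta'}$. Therefore $w_{\theta's}\ge w_{\theta''s}$. Every $p_s(\alpha)$ thus lies in the convex set $\hat P(s)$. ∎

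### A.3 Proof of Proposition 2

A tie is an equality between two distinct entries of $u_1$, so almost no $u_1$ has one. Fix $u_1$, a candidate path, a signal $s$, and candidate sets $B_s\subseteq A_s$. There are finitely many such choices, and each determines $J=J(s)$ and the weights $w$.

Consider the pairs $(\alpha,h)$ in which $\alpha$ deters and has support $B_s$, $h\in X_s^J$, and $\sum_\theta\lambda(\theta)w_{\theta s}(\alpha)h_\theta=0$. They form a $C^1$ manifold of the same dimension as $X_s^J$. The projection to $h$ is critical exactly where $D_s$ is singular. By Sard's theorem, for almost every $h$ all solutions $\alpha$ have $D_s$ invertible, and so they are countable. Varying the payoffs to actions outside $B_s$ then shows that almost never is such an action tied with those in $B_s$. This proves regularity.

Next fix $\alpha$. On the open set of solutions $h$ where $D_s$ is invertible, $\Lambda_sD_s$ is real-analytic in $h$. Indeed, the Gaussian integrands in (1) extend holomorphically to nearby complex means and covariances with growth at most $Ce^{\tau/2}$, and the implicit function theorem applies to $m_s$.

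Let $\chi=\prod_{i\le j}(\mu_i+\mu_j)$, where the $\mu_i$ are the eigenvalues of $\Lambda_sD_s$. This is a polynomial in the matrix entries, and it vanishes if some eigenvalue is imaginary.

If $\det(-D_s)<0$, there is a positive real eigenvalue. If $\det(-D_s)>0$, join the identity to $-D_s^{-1}$ by a path of invertible matrices $M$. Replacing each $h_\theta$ by $Mh_\theta$ preserves the equation and replaces $D_s$ by $MD_s$. So the connected component of $h$ contains a point with $D_s=-I$, where $\chi\neq0$. Hence $\chi$ vanishes only on a null subset of that component. Fubini's theorem finishes the proof, since the $C^1$ projection maps null sets to null sets. ∎

### A.4 Individual Senders

Fix a type and a signal. Let $q$ be the unknown response and $\mu=u\cdot q$. After a vector $n$ of response counts, with $j=|n|$ and $\hat\alpha=n/j$, write $\Pr_n$ for the posterior and $\nu(n)$ for the Gittins index. Recall that $\nu(n)-c$ has the sign of
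$$V(n,c)=\sup_{T\ge1}\ \mathbb E_n\sum_{t<T}\beta^t(u_t-c),$$
where $T$ ranges over stopping times and $u_t$ is the payoff from the signal's next uses. The index is continuous in $\beta$ and lies between $\mathbb E_n\mu$ and $\bar u$.

Let $R$ be the range of the sender's payoffs plus 1. Let $\omega(\eta)>0$ be the least prior mass of a set $U_q=(1-\eta)q+\eta\Delta(A_s)$. For a thick prior, $\log(1/\omega(\eta))=O(\log(1/\eta))$.

**Lemma A.1.**

*(a) For $\eta\le1/2$ and $E=2\eta j+\log(1/\omega(\eta))$,*
$$\Pr\nolimits_n(\mu\ge c)\le e^{-jK(\hat\alpha;c)+E},\qquad \Pr\nolimits_n(\mu\ge c-R\eta)\ge e^{-jK(\hat\alpha;c)-E}.$$

*(b) As $j\to\infty$, both $\mathbb E_n\mu$ and $\nu(n)$ approach $u\cdot\hat\alpha$, uniformly in $\hat\alpha$ and in $\beta\le\delta$.*

*(c) Let $c$ be within 1 of a feasible payoff, and take $\delta$ and then $\gamma$ close to 1. Then $\nu(n)>c$ if $\Pr_n(\mu\ge c+1/L)\ge L^5e^{-L}$. Also $\nu(n)<c$ if $\mathbb E_n\mu\le c-1/L$ and $\Pr_n(\mu\ge c)\le L^{-2}e^{-L}$.*

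*(d) If the payoffs $u_a$ are not all equal, then for each $n$ at most one $\beta$ gives $\nu(n)=v$.*

The set $\mathcal D$ consists of the values in (d), over all $\theta$, $s\neq s_\theta$ and $n$.

*Proof.* (a) On $U_q$ the likelihood is at least $e^{-2\eta j}$ times its value at $q$. So the marginal likelihood lies between $e^{-E}$ times the maximal likelihood and the maximal likelihood. This gives the first bound. For the second, integrate over $U_q$ with $q$ attaining $K(\hat\alpha;c)$. This is the argument of Diaconis and Freedman (1990).

(b) By (a) and Pinsker's inequality, applied to $u$ and $-u$, the posterior of $\mu$ concentrates at $u\cdot\hat\alpha$. Now use
$$V(n,c)\le\mathbb E_n\mu-c+\frac{\beta}{1-\beta}\,\mathbb E_n(\mu-c)^+. \tag{6}$$

(c) The second claim follows from (6). For the first, use the signal $\lceil2R^2L^3\rceil$ times, and continue forever if the average payoff is at least $c+1/(2L)$. By Hoeffding's inequality, this test errs with probability at most $e^{-L}$ when $\mu\le c$ or $\mu\ge c+1/L$. Testing costs $O(L^3)$, and the continuation is worth at least $\kappa L^4$.

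(d) Write $V(n)=\mathbb E_n\mu-v+\beta\,\mathbb E_nV(n')^+$, where $n'$ is the next count vector. By value iteration, $V^+$ is nondecreasing in $\beta$. Suppose $V(n)=0$. If also $\mathbb E_nV(n')^+=0$, then $\mathbb E_n\mu=v$ and all next posterior means are at most $v$, so they all equal $v$. This is impossible, because their covariance with the next payoff is $\mathrm{Var}_n\,\mu>0$. Hence $V(n)>0$ at every larger $\beta$. ∎

Consider now a sender who lives forever. Let $N_s$ count her uses of $s$, and let $N=\sum_{s\ne s_\theta}N_s$. A *forced response* fixes the $k$th response to one signal at a given action. An environment is *ideal* if $s_\theta$ is always met by $a_{s_\theta}$ and the other responses come from one admissible strategy.

**Lemma A.2.** *Fix a small $\eta>0$. The following hold for patient and long-lived agents, uniformly over admissible sequences with at most one forced response.*

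*(a) On an event $\mathcal G$ of probability at least $1-\bar\gamma^4$, the index of $s_\theta$ always exceeds $v-\eta$, and no signal with $\bar u_{\theta s}<v$ is ever sent. Moreover $\Pr(\mathcal G,N>j)\le C_\delta e^{-\kappa j}$. In an ideal environment, $\mathcal G$ is certain.*

*(b) For each $\epsilon>0$ there is $T=T(\delta,\epsilon)$ such that, for $\gamma$ close to 1, with probability at least $1-\epsilon$ she sends only $s_\theta$ from age $T$ on.*

*Proof.* (a) Choose $\eta_0$ so that every $s\ne s_\theta$ has expected payoff at most $v-3\eta_0$ against admissible strategies, and so that $\bar u_{\theta s}<v$ implies $\bar u_{\theta s}\le v-3\eta_0$. Let $\eta\le\eta_0$.

Call a response to $s_\theta$ other than $a_{s_\theta}$ an *error*. By Lemma A.1(b), there are $f>0$ and $j_0\ge20/f$ such that the posterior mean exceeds $v-\eta$ after $j\ge j_0$ uses with at most $fj$ errors. By Lemma A.1(c), the index also exceeds $v-\eta$ at the finitely many count vectors with $j<j_0$.

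Let $\mathcal G$ be the event that, for all $j\ge j_0$, the first $j$ uses contain at most $fj$ errors. Its complement has probability at most
$$\sum_{j\ge j_0}2^j\bar\gamma^{fj/4}\le\bar\gamma^4 .$$
On $\mathcal G$, a signal is sent only if its index exceeds $v-\eta$. By Lemma A.1(b), for $j$ above a bound depending on $\delta$, the inequality $N_s>j$ then requires the first $j$ payoffs from $s$ to average more than $v-2\eta_0$. Azuma's inequality gives the tail bound.

(b) Choose $j_1$ with $\Pr(\mathcal G,N>j_1)\le\epsilon/2$. Since $\delta\notin\mathcal D$, there is $\eta'>0$ such that, for $\gamma$ near 1, no signal $s\ne s_\theta$ has an index within $2\eta'$ of $v$ after at most $j_1$ uses. By Lemma A.1(b) and the union bound above, there is $j_2$ such that, with probability $1-o_\gamma(1)$, the index of $s_\theta$ stays within $\eta'$ of $v$ after its $j_2$th use.

When these events occur, by age $j_1+j_2$ she chooses $s_\theta$ with at least $j_2$ earlier uses. All other indices are then at most $v+\eta'$, and hence at most $v-2\eta'$. She never switches again. ∎

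**Lemma A.3.** *Consider an ideal environment with response $\alpha$ to $s\ne s_\theta$, and at most one forced response at a signal other than $s_\theta$. Uniformly, $\|N_s/L-w_{\theta s}(\alpha)\|_2=o(1)$ and $\Pr(N_s>j)\le Ce^{-\kappa j}$ for $j\ge CL$.*

*Proof.* Write $w=w_{\theta s}(\alpha)$ and fix $\epsilon>0$. Take $\eta$ small relative to $\epsilon$. By Lemma A.2, $s$ is sent only when its index exceeds $v-\eta$. Its final index is at most $v$, because $s_\theta$ is eventually sent forever and its index tends to $v$.

Suppose $j\ge(w+\epsilon)L$ and $\hat\alpha$ is close to $\alpha$. By continuity of $1/K$ and Lemma A.1(a), $\Pr_n(\mu\ge v-\eta)\le e^{-(1+\kappa)L}$. By parts (b) and (c) of that lemma, the index is below $v-\eta$. Hoeffding's inequality now gives $\Pr(N_s>j)\le Ce^{-\kappa j}$ for these $j$, with constants depending on $\epsilon$.

If $w>0$, put $c=v+(R+1)\eta$. The function $K(\cdot;c)$ is bounded and continuous. So with probability $1-o(1)$, we have $jK(\hat\alpha;c)+E\le(1-\kappa)L$ for all $j\le(w-\epsilon)L$. By Lemma A.1(a) and (c), the index exceeds $v$ at all these $j$. Hence $N_s>(w-\epsilon)L$. ∎

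### A.5 Proof of Lemma 1

By Lemma A.2(b), at most $\bar\gamma T+\epsilon$ of a type's population departs from $s_\theta$ at any date. This proves the first claim.

By Lemma A.2 and the Cauchy–Schwarz inequality, we can choose $T$, depending only on $\delta$, so that every cohort satisfies
$$\sum_{k\ge T}\gamma^{k/2}\Pr(\text{she departs from }s_\theta\text{ at age }k)\le\tfrac13 .$$
Let $\ell^t_{\theta s}$ be the contribution of senders aged at least $T$. Each cohort born during $I$ adds at most $\bar\gamma/3$ to $\sum_{t\in I}\ell^t_{\theta s}$. The cohort born $j$ periods before $I$ adds at most $\bar\gamma\gamma^{j/2}/3$. Summing gives the stated bound. For a constant sequence, long intervals give $\ell^t_{\theta s}\le\bar\gamma=o(r)$.

A sender younger than $T$ at date $t$ has faced responses within $o_\gamma(1)$ of the ideal environment built from $\pi_2^t$. These senders therefore contribute $\bar\gamma(\mathbb EN_s+O(1))$, with the expectation taken in that environment. Lemma A.3 completes the proof. ∎

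### A.6 Proof of Lemma 2

Suppose the receiver has met type $\theta\in\Theta_s$ a total of $n_\theta$ times. His posterior mean of $\pi_1(s|\theta)$ is
$$\frac{n_{\theta s}+d_{\theta s}}{n_\theta+d_\theta}\,(1+e),$$
where the $d_{\theta s}$ are the Dirichlet parameters and $d_\theta$ is their sum. The factor $1+e$ is a ratio of expectations of the density ratio under two Dirichlet laws that concentrate at the same point. So $e\to0$ uniformly as $n_\theta\to\infty$ (compare Fudenberg, He, and Imhof 2017).

(a) By Hoeffding's inequality, outside an event of probability $Ce^{-\kappa k}$, every $n_\theta$ is at least $\lambda(\theta)k/2$ and the empirical strategy is within $2\epsilon_1$ of $\pi_1^*$. For small $\epsilon_1$ and large $k$, the action $a_s$ is then uniquely optimal.

(b) For fixed $\delta$, the counts $n_{\theta s}$ are tight as $\gamma\to1$, while $n_\theta/(\lambda(\theta)k)\to1$ in probability at age $k=\tau/\bar\gamma$. So with probability $1-o_\gamma(1)$, the weight $k\lambda(\theta)\mathbb E[\pi_1(s|\theta)]$ is within a constant of $n_{\theta s}$ for every $\theta$. This proves the first claim. The second follows from Bernstein's inequality, since $Z_{b'}-Z_b$ is a sum of independent bounded terms with variance $O(L\tau+1)$. ∎

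### A.7 Proof of Theorem 1

**Step 1: Thresholds.** Let $s$ be live. By closedness, the continuous function
$$y\mapsto\max_{b\in B_s}\sum_\theta y_\theta u_2(\theta,s,b)-\max_{b\in A_s\setminus B_s}\sum_\theta y_\theta u_2(\theta,s,b)$$
is positive on the compact set $\mathrm{co}\{(\lambda(\theta)w_{\theta s}(\alpha))_\theta:\alpha\in\Delta(B_s)\}$. So it is at least some $\kappa>0$ on a neighborhood $Y_s$ of that set.

Let $Q_s=\{\alpha:\alpha(B_s)\ge1-\epsilon_2\}$. Choose $\epsilon_2$ and $\rho$ so small that responses in $Q_s$ deter, and every vector within $2\rho$, coordinatewise, of $\mathrm{co}\{(\lambda(\theta)w_{\theta s}(\alpha))_\theta:\alpha\in Q_s\}$ lies in $Y_s$.

**Step 2: Receivers.** Suppose past sender play is within $\rho r$ of the formula in Lemma 1. A receiver of age $\tau/\bar\gamma$ then has expected counts $L\tau\,y+O(1+\tau)$ for some $y\in Y_s$. By Lemma 2(b), he plays outside $B_s$ with probability at most $Ce^{-\kappa L\tau}+o_\gamma(1)$. Averaging over ages, the mass outside $B_s$ is $O(1/L)$.

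**Step 3: A steady state.** By Lemma 1, Lemma 2(a) and Step 2, $\mathscr R_2\circ\mathscr R_1$ maps the compact convex set of admissible strategies into itself. Brouwer's theorem gives a steady state $\bar\psi$.

**Step 4: Trajectories.** Take a sequence satisfying (2). Suppose that at all dates before $t$, senders played within $\epsilon_1$ of $\pi_1^*$ and responses to live signals lay in $Q_s$. This holds for $t=0$.

By Lemma 2(a), on-path errors up to date $t$ are at most $C\bar\gamma+\rho r\le\sqrt{\bar\gamma}$. So past receiver play is admissible. By Lemma 1, sender play up to date $t$ is within $o_\gamma(1)$ of $\pi_1^*$.

Compare receivers of the same age $k$ at consecutive dates $t'$ and $t'+1\le t$. Up to order, their records differ only in that an observation from date $t'-k$ is replaced by one from date $t'$. Hence
$$\|\pi_2^{t'+1}-\pi_2^{t'}\|\le\sup_k\|\pi_1^{t'}-\pi_1^{t'-k}\|+2\rho r=o_\gamma(1).$$
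The formula in Lemma 1 therefore applies at all past dates. By Step 2, $\pi_2^t(B_s|s)\ge1-O(1/L)$. This completes the induction, with bounds that do not depend on $t$.

Taking subsequential limits of the play at $\bar\psi$ gives the final assertion. ∎

### A.8 Proof of Theorem 2(a) and (b)

Let $Q_s$ be a small closed neighborhood of $\alpha_s$. For small $\epsilon_0$, Lemma 2(a) shows that steady states in $\mathcal S$ have admissible receiver strategies.

Take an admissible strategy with response $\alpha$ at a live signal $s$, and let $\alpha'$ be the response under $\mathscr R_2\circ\mathscr R_1$. Lemmas 1 and 2(b) give:

$(*)$ *An action that is beaten by a fixed margin under the weights $\lambda(\theta)w_{\theta s}(\alpha)$ has probability $O(1/L)$ under $\alpha'$.*

Part (a) follows by continuity of the weights.

Now let $\pi^*$ be regular. Actions outside $B_s$ have probability $O(1/L)$ by $(*)$. Any limit $\alpha$ of steady-state responses in $\mathcal S$ therefore has support $B_s$, and $G_s(\alpha)=0$ by $(*)$. The inverse function theorem gives $\alpha=\alpha_s$.

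For existence, write $\alpha^B$ for $\alpha$ conditioned on $B_s$, and parametrize $\alpha^B=\alpha_s+D_s^{-1}e$ with $e\in X_s$ and Euclidean norm $|e|\le\epsilon$. There is $\kappa>0$ such that, for small $\epsilon$,
$$\max_be_b-e\cdot\alpha^B\ge5\kappa|e|.$$
Choose $\epsilon$ small, and then $\epsilon'$ small, so that $\max_b|G_s(\alpha)_b-e_b|\le\kappa\epsilon$ whenever $\alpha(B_s)\ge1-\epsilon'$. By $(*)$, $e\cdot\alpha'^B\ge\max_be_b-3\kappa\epsilon-o(1)$. Thus $e\cdot(\alpha'^B-\alpha^B)>0$ when $|e|=\epsilon$.

At each live signal, send $e$ to the projection of $e-(\alpha'^B-\alpha^B)$ on the ball. Update all other coordinates by $\mathscr R_2\circ\mathscr R_1$; these are the masses outside $B_s$ and the on-path and inert responses. This is a continuous self-map of a compact convex set, so it has a fixed point. The inequality above rules out $|e|=\epsilon$ there. Hence $\alpha'=\alpha$, and the fixed point is a steady state. ∎

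### A.9 Proof of Lemma 3

The map $F$ is quadratic. On the space of summable variations with total mass zero in each population,
$$F(\bar\psi+e)=\bar\psi+Me+O(\|e\|^2),\qquad M=M_0+M_1\sigma .$$
Here $M_0$ advances histories while holding opponents' play fixed, so $\|M_0\|\le\gamma$. The map $M_1$ gives the effect of a change in play.

For $|z|>\gamma$, the operator $z-M$ is invertible exactly when the finite matrix $I-\sigma(z-M_0)^{-1}M_1$ is. The matrix $\sigma(z-M_0)^{-1}M_1=\sum_jz^{-j}\sigma M_0^{j-1}M_1$ has off-diagonal blocks $\hat S(z)$ and $\hat R(z)$, and zero diagonal blocks. So the spectrum of $M$ in $|z|>\gamma$ is the zero set of $\det(I-\mathcal L(z))$.

If the spectral radius $\varrho$ is below 1, then $M$ is a contraction in an equivalent norm, which gives the first claim.

For $\varrho>1$, I adapt a standard argument (Henry 1981, Section 5.1) so that the perturbations are states. Choose $1<\varrho_1<\varrho<\varrho_2<\varrho_1^2$. Then $\|M^k\|\le C\varrho_2^k$. Since $\|M^n\|\varrho_1^{-n}$ is unbounded, infinitely many $n$ satisfy
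$$\|M^k\|\le\varrho_1^{k-n}\|M^n\|\quad\text{for all }k\le n.$$
Every variation of norm at most 2 is a difference of two states. So some state $\psi$ has $\|M^n(\psi-\bar\psi)\|\ge\|M^n\|/2$.

Start at $\bar\psi+\epsilon(\psi-\bar\psi)/\|M^n\|$, and let $e_k$ be the deviation at date $k$. For small $\epsilon$, independent of $n$, induction gives $\|e_k\|\le3\epsilon\varrho_1^{k-n}$. Indeed, the linear term is at most $2\epsilon\varrho_1^{k-n}$, and the remainder is at most
$$C\sum_{i<k}\varrho_2^{k-1-i}\epsilon^2\varrho_1^{2(i-n)}\le C'\epsilon^2\varrho_1^{2(k-n)}.$$
Hence $\|e_n\|\ge\epsilon/2-C'\epsilon^2$, while $\|e_0\|\to0$ as $n\to\infty$. ∎

### A.10 Proof of Lemma 4

Let $\bar\pi$ be the steady-state play, with responses $\bar\alpha_s$. For on-path $s$, put $B_s=\{a_s\}$ and let $\alpha_s$ be the point mass on $a_s$. By A.8 and Lemmas 1 and 2(a), at live and on-path signals,
$$\bar\alpha_s=\alpha_s+o(1),\qquad \bar\alpha_s(B_s)=1-O(1/L),\qquad \bar\pi_1(s|\theta)=r\big(w_{\theta s}(\alpha_s)+o(1)\big)\ \text{ for }s\ne s_\theta .$$

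I first differentiate the number of experiments. Work in the ideal environment built from $\bar\pi_2$. For a variation $x$ of the response to a live signal $s'$, define
$$\dot N_s[x]=\sum_bx_b\sum_{k\ge1}\mathbb E^{k,b}\big[N_s\mathbf 1\{N_{s'}\ge k\}\big],$$
where $\mathbb E^{k,b}$ forces the $k$th response to $s'$ to be $b$.

**Lemma A.4.** *Let $\theta\in J(s)$. Then $\dot N_s[x]=o(L^2)\|x\|$. If $x\in X_{s'}$, then $\dot N_s[x]=L(Wx)_{\theta s}+o(L)\|x\|$.*

*Proof.* The event $\{N_{s'}\ge k\}$ does not depend on $b$, and $\sum_bx_b=0$. So we may replace $N_s$ by $N_s-Lw_{\theta s}(\bar\alpha_s)$. By Lemma A.3 and the Cauchy–Schwarz inequality,
$$|\dot N_s[x]|\le o(L)\|x\|\sum_k\Pr(N_{s'}\ge k)^{1/2}=o(L^2)\|x\|.$$

The second claim is the only place where thickness is used, and it is vacuous when $X_{s'}=\{0\}$. Let $\varphi$ be the gradient in (K1) at $\bar\alpha_s^B$, extended by zero outside $B_s$. Let $Y$ be the sum of $\varphi_b$ over the responses $b$ that the sender receives to $s$. I claim that
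$$\|Y-L\|_2=o(\sqrt L). \tag{7}$$

Since $K$ is bounded, Lemma A.1 shows that $N_s>\kappa L+1$ surely. Fix a small $\epsilon>0$. Outside an event of probability $O(e^{-\kappa'L})$, we have $N_s\le CL$, and the empirical response is within $\epsilon$ of $\bar\alpha_s$ after every $j\ge\kappa L$ uses. By Lemma A.3, the exceptional event contributes $o(1)$ to (7).

After any number of uses of $s_\theta$, the posterior mass of $\{q_{a_{s_\theta}}\ge1-1/L\}$ is at least its prior mass, since the likelihood is largest on that set. By thickness and Lemma A.1(c), the index of $s_\theta$ always exceeds $v-(R+1)/L$. So the index of $s$ exceeds this number just before its last use, and is at most $v$ afterward.

Apply Lemma A.1(a) and (c) at these two moments with $\eta=1/L$, so that $E=O(\log L)$. Using the Lipschitz property of $K$ in $c$ and (K2), the final count vector $n$ satisfies
$$I(n)=L+O(\log L).$$

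Let $n^B$ be the restriction of $n$ to $B_s$. The number of responses outside $B_s$ among the first $CL$ has bounded second moment. By (K2), $I(n)-I(n^B)$ is therefore $O(\log L)$ in $L^2$. By (K1),
$$|I(n^B)-Y|\le\epsilon'\,\big\|n^B-|n^B|\bar\alpha_s^B\big\|,$$
where $\epsilon'\to0$ as $\epsilon\to0$. The vector on the right is a stopped martingale with $L^2$ norm $O(\sqrt L)$. This proves (7).

Let $M$ be the sum of $x_b/\bar\alpha_{s'}(b)$ over the responses $b\in B_{s'}$ received to $s'$. Then
$$\dot N_s[x]=\mathbb E[N_sM],\qquad \mathbb EM=0,\qquad \|M\|_2=O(\sqrt L)\|x\|.$$
Put $\bar K=\varphi\cdot\bar\alpha_s=1/w_{\theta s}(\alpha_s)+o(1)$. Both $M$ and $Y-\bar KN_s$ are stopped martingales, so Wald's identity gives
$$\mathbb E[(Y-\bar KN_s)M]=\mathbf 1\{s=s'\}\,\mathbb E[N_s]\;\varphi\cdot x .$$
By (7), $\mathbb E[YM]=o(L)\|x\|$. Therefore
$$\mathbb E[N_sM]=-\mathbf 1\{s=s'\}\,L\,w_{\theta s}(\alpha_s)^2\,\varphi\cdot x+o(L)\|x\|,$$
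which is the claim, since $\nabla w=-w^2\nabla K$. ∎

**Step 1: Senders.** Let $x$ be a variation of the response to any signal $s'$. Let $i_k$ be the sender's age at her $k$th use of $s'$, with $i_k=\infty$ if there is none. Probabilities of histories are multilinear in past responses, so in the steady-state environment
$$(\hat S(z)x)(s|\theta)=\bar\gamma\sum_bx_b\sum_{k\ge1}\mathbb E^{k,b}\sum_{i>i_k}\gamma^iz^{i_k-i}\,\mathbf 1\{s\text{ is sent at age }i\}.$$
For $s\ne s_\theta$ and $|z|\ge1$, use $i\ge k$ and Lemma A.2(a), splitting according to $\mathcal G$. The expression is at most:

- $C_\delta\|x\|$ if $s'=s_\theta$;
- $C_\delta\bar\gamma\|x\|$ if $s'\ne s_\theta$;
- $C\bar\gamma^3\|x\|$ if $(\theta,s)$ is dead or $s'$ is inert.

Suppose $s'$ is live and $|\zeta|$ is bounded by a function of $\delta$. By Lemma A.2, up to an arbitrarily small error, only boundedly many $k$ and $i$ matter as $\gamma\to1$. For those, $\gamma^iz^{i_k-i}=1+o_\gamma(1)$, and the process agrees with the ideal one with probability $1-o_\gamma(1)$. Uses of $s$ up to age $i_k$ do not depend on $b$, so adding them changes nothing. Hence
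$$(\hat S(z)x)(s|\theta)=\bar\gamma\big(\dot N_s[x]+o_\gamma(1)\|x\|\big). \tag{8}$$

**Step 2: Receivers.** For a receiver of age $k=\tau/\bar\gamma$, let
$$\partial_k(b|s)=\sum_{\theta,s'}\lambda(\theta)\Delta(s'|\theta)\Pr\big(b\text{ after }s\mid\text{one observation is }(\theta,s')\big).$$
The position of that observation is irrelevant. Therefore
$$\hat R(z)\Delta=\sum_k\bar\gamma\gamma^k\,c_k\,\frac{\partial_k}{\bar\gamma},\qquad c_k=\bar\gamma\sum_{j=1}^kz^{-j},\qquad |c_k|\le\min\{\tau,\ C/|\zeta|+C\bar\gamma\}. \tag{9}$$
Since $\|\partial_k\|\le C\|\Delta\|\le Cr\|y\|$, we get $\|\hat R\Delta\|\le CL\|y\|\min\{1,1/|\zeta|+\bar\gamma\}$. At on-path signals, Lemma 2(a) and $\sum_{s'}\Delta(s'|\theta)=0$ improve this to $C\bar\gamma r\|y\|$.

Combine these bounds with Step 1. In the coordinates $y$, the dead rows and columns of $\mathcal L$ are $o_\gamma(1)$. So are the contributions that pass through on-path or inert responses. Also $\|\mathcal L(z)\|\le C_\delta/|\zeta|+o_\gamma(1)$, which yields $\bar\zeta_\delta$.

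From now on take $|\zeta|\le\bar\zeta_\delta$ and set the dead coordinates of $y$ to zero.

**Step 3: Proof of (3).** Let $s$ be live and $b\notin B_s$. By Lemma 2(b), $|\partial_k(b|s)|\le Cr\|y\|(e^{-\kappa L\tau}+o_\gamma(1))$. By (9),
$$|(\hat R\Delta)(b|s)|\le CL\|y\|\Big(\int_0^\infty\tau e^{-\kappa L\tau}d\tau+o_\gamma(1)\Big)=O(\|y\|/L).$$
Let $x_s$ be the projection on $X_s$ of the $B_s$-coordinates of $(\hat R\Delta)(\cdot|s)$. The rest of this variation is $O(\|y\|/L)$.

Apply (8) and Lemma A.4, and divide by $r$. The vector $x$ contributes $Wx+o(\|x\|)$. The rest contributes $o(L)\cdot O(\|y\|/L)=o(\|y\|)$. This proves (3).

**Step 4: Proof of (4).** Fix a live $s$ and $\tau>0$. Let $Z=\sum_\theta n_{\theta s}h_\theta$ and
$$\bar m=\sqrt L\sum_\theta\lambda(\theta)h_\theta\,\bar\pi_1(s|\theta)/r .$$
Then $\mathbb EZ/\sqrt{L\tau}=\sqrt\tau\,\bar m$. By the Lindeberg central limit theorem, $(Z-\mathbb EZ)/\sqrt{L\tau}$ converges in law to $\xi_s$.

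By Lemma 2(b), with probability $1-o(1)$ the receiver chooses an action in $B_s$ that maximizes $Z$ up to a constant. Since $\xi_s$ has a density, his choice probabilities are $\Phi_s(\sqrt\tau\,\bar m)+o(1)$. Averaging over ages gives
$$\int e^{-\tau}\Phi_s(\sqrt\tau\,\bar m)\,d\tau=\alpha_s+o(1).$$
So $\bar m$ is bounded, since otherwise some action in $B_s$ would have vanishing probability. By uniqueness in (1), $\bar m=m_s+o(1)$.

By linearity, take $y$ real. Let $U$ be the sum of $\Delta(s'|\theta)/\bar\pi_1(s'|\theta)$ over the receiver's observations $(\theta,s')$, where terms with $\Delta(s'|\theta)=0$ count as zero. Its terms are independent, centered and $O(\|y\|)$. Moreover,
$$k\,\partial_k(b|s)=\mathbb E[U\,\mathbf 1\{b\text{ after }s\}],\qquad \mathbb EU^2\le CL\tau\|y\|^2,\qquad \mathrm{Cov}(U,Z)=L\tau\,(Hy)_s .$$
The first two facts give $\|\partial_k(\cdot|s)\|/\bar\gamma\le C\sqrt{L/\tau}\,\|y\|$ at every age. The joint central limit theorem for $(U,Z)$ and Gaussian integration by parts give, on $B_s$,
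$$\frac{\partial_k(\cdot|s)}{\bar\gamma}=\sqrt{L/\tau}\,\Big[\Phi_s'(\sqrt\tau\,m_s)(Hy)_s+o(1)\|y\|\Big].$$

Finally, $c_k=(1-e^{-\zeta\tau})/\zeta+o_\gamma(1)$ for $\tau$ in compact sets, and $|c_k|\le C(1+\tau)/(1+|\zeta|)$. Substituting in (9) and using dominated convergence proves (4). ∎

### A.11 Proof of Theorem 2(c) and (d)

On $\mathrm{Re}\,\zeta\ge0$, the matrix $\Gamma(\zeta)$ is continuous and is $O(1/(1+|\zeta|))$. By the Riemann–Lebesgue lemma, $\zeta\Gamma(\zeta)\to\Lambda$ as $|\zeta|\to\infty$.

It is also invertible. At $\zeta=0$ it is positive definite. For $\zeta\ne0$, we have $\mathrm{Re}(1-e^{-\zeta\tau})>0$ for almost all $\tau$, so $\mathrm{Re}\,(x^*\zeta\Gamma(\zeta)x)>0$ for all $x\ne0$.

(c) If the claim fails, Lemma 3 gives a sequence of steady states, taken in the iterated limit, with $y=\mathcal L(z)y\ne0$ and $|z|\ge1$. By Lemma 4, $|\zeta|\le\bar\zeta_\delta$. By (3), $x\ne0$, $\|y\|=O(\|x\|)$ and $Hy=Dx+o(\|x\|)$. Normalize $\|x\|=1$. Then (4) becomes
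$$x=\sqrt L\,\Gamma(\zeta)Dx+o\Big(1+\frac{\sqrt L}{1+|\zeta|}\Big).$$
Pass to a subsequence along which $x\to x_\infty$.

If $\zeta$ has a finite limit point $\zeta_\infty$, dividing by $\sqrt L$ gives $\Gamma(\zeta_\infty)Dx_\infty=0$. This contradicts invertibility.

Otherwise $|\zeta|\to\infty$. Put $\omega=\zeta/\sqrt L$, so that
$$\omega x=\Lambda Dx+o(1+|\omega|).$$
Then $\omega$ is bounded, and any limit point is an eigenvalue of $\Lambda D$ with nonnegative real part. This contradicts the Hurwitz condition.

(d) Let $\omega_0$ be an eigenvalue of $\Lambda D$ with positive real part. Put $\zeta=\sqrt L\,\omega$, with $\omega$ in a small closed disc around $\omega_0$ in the open right half-plane. By Lemma 4, $\mathcal L(z)\to W\Lambda H/\omega$ uniformly on the disc. Hence
$$\det(I-\mathcal L(z))\to\det(I-\Lambda D/\omega)$$
uniformly. The limit vanishes at $\omega_0$ and is not identically zero. By Rouché's theorem, for patient and long-lived agents $\det(I-\mathcal L(z))$ has a zero in the disc. There $|z|>1$, so Lemma 3 gives instability. ∎
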